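\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}

\title{The exact error term in the van der Corput transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an exact formula of Euler--Maclaurin type, to any order, for the error in the van der Corput transform of $\sum g(n)\exp(2\pi i f(n))$. Apart from differentiability, it assumes only that the transformed sum is defined. The endpoint terms are explicit in all ranges, and of the error terms in Vandehey's theorem only part of one integral remains. For every phase satisfying a mild regularity condition, we determine the largest possible size of the remainder up to a constant factor. We also find the optimal error for phases with as few as two derivatives.
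\end{abstract}

\maketitle

\section{Introduction}

Our subject is the error $\Delta$ in the van der Corput transform
\begin{equation}\label{eq:vdc}
\sideset{}{^*}\sum_{a\le n\le b}g(n)e(f(n))=\sideset{}{^*}\sum_{f'(a)\le r\le f'(b)}\frac{g(x_r)e(f(x_r)-rx_r+\frac18)}{\sqrt{f''(x_r)}}+\Delta .
\end{equation}
Here $f''>0$, $f'(x_r)=r$, $e(z)=e^{2\pi iz}$, and the star gives weight $1/2$ to terms at the ends of the range.

For $g=1$, $f''\asymp\lambda_2$ and $f^{(3)}\ll\lambda_3$, van der Corput \cite{vdC} obtained
\[
\Delta\ll\lambda_2^{-1/2}+\log(f'(b)-f'(a)+2)+(b-a)(\lambda_2\lambda_3)^{1/5}.
\]
The last term was later reduced to $(b-a)\lambda_3^{1/3}$; see \cite{DKQ} for a recent explicit version. Most modern statements assume, with $k=2$, that $b-a\le M$ and
\begin{equation}\label{eq:std}
f''\asymp \frac T{M^2},\qquad f^{(j+2)}\ll \frac T{M^{j+2}},\qquad g^{(j)}\ll \frac U{M^j}\qquad(0\le j\le k).
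\end{equation}
The textbook bound is then $\Delta\ll U(M/\sqrt T+\log(2+T/M))$ \cite[Lemma 5.5.3]{Hux}. Refinements are due to Redouaby and Sargos \cite{RS}, who need fewer derivatives, to Karatsuba and Korolev \cite{KK}, who compute the constants, and to Liu \cite{Liu}. The most precise general result known to us is that of Vandehey \cite[Theorem 4.1]{Van}, which has no logarithm and applies to long intervals. Under \eqref{eq:std} it takes the following form.

\begin{thm}[Corollary 1.4 in \cite{Van}]\label{thm:van}
Assume \eqref{eq:std} with $k=2$, $M=b-a\gg1$ and $T\gg1$. Then
\[
\Delta=\mathcal T(a)-\mathcal T(b)+O\Big(\frac U{\sqrt T}\Big(1+\frac MT\Big)\Big).
\]
With $\theta$ the distance from $f'(x)$ to $\Z$, the term $\mathcal T(x)$ is explicit if $\theta=0$, is $O(UM/\sqrt T)$ if $0<\theta\le\sqrt{f''(x)}$, and is otherwise explicit up to $O(UM^{-1}\theta^{-2}+UTM^{-2}\theta^{-3})$.
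\end{thm}

The uncertainty at an endpoint can thus be as large as a whole term of the transformed sum. A Fresnel integral refinement is sketched near the end of \cite{Van}. On long intervals, Vandehey's theorem also has hypotheses on the zeros of several auxiliary functions, and error terms built from those functions.

For quadratic $f$ and constant $g$, on the other hand, $\Delta$ is exactly a difference of two Mordell integrals \cite{Mor,FK}. The same integrals occur in the Riemann--Siegel formula \cite{Sie,OS}. Piecewise quadratic phases were considered by Blanc \cite{Bla}.\footnote{We have not been able to consult this note. The case $k=1$ of our identity is the continuous analogue of summing the quadratic formula over the pieces of a spline, and we make no claim to that idea.}

We show that there is an exact formula for general $f$ and $g$. Put
\begin{gather*}
\Phi_j=\int_{e(1/8)\R}t^j\,\frac{e\big(f'(x)t+\frac12f''(x)t^2-\lfloor f'(x)\rfloor(x+t)\big)}{e(x+t)-1}\,dt,\\
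\B(x)=e(f)\Big(g\Phi_0+g'\Phi_1+\frac{\pi i}3gf^{(3)}\Phi_3\Big),
\end{gather*}
with the conventions of Section \ref{sec:notation} when $x$ or $f'(x)$ is an integer. Then, for all $f\in C^4$ with $f''>0$ and all $g\in C^2$, we have $\Delta=\B(b)-\B(a)+R$, where
\begin{equation}\label{eq:R}
R=-\int_a^b e(f)\Big(g''\Phi_1+\frac{\pi i}3\big(4g'f^{(3)}+gf^{(4)}\big)\Phi_3-\frac{\pi^2}3g(f^{(3)})^2\Phi_5\Big)dx .
\end{equation}
This is the case $k=2$ of Theorem \ref{thm:main}, which gives an expansion of any order $k$, with remainder $R_k$, and allows $f''$ to change sign.

The formula also identifies the best possible error term, a question raised in \cite{Van}. Suppose that $g$ has local size $U(x)$ and that $g$ and $f''$ vary on the local scale $M(x)$. Under a mild regularity condition, Theorem \ref{thm:optimal} shows that for each individual $f$
\[
\sup_g|R|\asymp\sum_{a\le n\le b}\frac{U(n)}{M(n)^2\big(\|f'(n)\|^2+|f''(n)|\big)},
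\]
where $\|\cdot\|$ is the distance to $\Z$. No other choice of endpoint terms does better.

Here are some consequences that are quick to state. The first removes all the endpoint errors from Theorem \ref{thm:van} and has a numerical constant.

\begin{cor}\label{cor:explicit}
Suppose that $f''\ge\lambda_2>0$, that $|f^{(j+2)}|\le\lambda_2M^{-j}$ for $j=1,2$, and that $|g^{(j)}|\le UM^{-j}$ for $j=0,1,2$, on an interval $[a,b]$ of any length. Then
\[
|\Delta-\B(b)+\B(a)|\le\frac{U\lceil f'(b)-f'(a)\rceil}{2\lambda_2^{3/2}M^2}.
\]
\end{cor}

\begin{cor}\label{cor:std}
If \eqref{eq:std} holds with $k\ge2$ and $b-a\le M$, then
\[
R_k\ll UT^{(1-k)/2}(1+M/T).
\]
If $b-a=M$, and $M$ and $T/M$ are sufficiently large, then for every $f$ satisfying \eqref{eq:std} with $k=2$ the supremum of $|R|$ over the admissible $g$ has order $U\min\{T^{-1/2},M/T\}$.
\end{cor}

Van der Corput's original theorem becomes the following. Its last term cannot be reduced, as we show in Section \ref{sec:rough}.

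\begin{cor}\label{cor:C3}
If $g=1$, $f\in C^3$, $f''\asymp\lambda_2$ and $f^{(3)}\ll\lambda_3$, then
\[
\Delta\ll1+\lambda_2^{-1/2}+(b-a)\lambda_3/\lambda_2 .
\]
\end{cor}

Finally, consider the main example of \cite{Van}. There the error term is at best $O(N^{-1/2})$, and for some $N$ it is only $O(N^{1/4})$.

\begin{cor}\label{cor:example}
Let $f(x)=(x/3)^{3/2}$, $g=1$ and $[a,b]=[1,N]$. There is a constant $c$ such that, for all real $N\ge2$,
\[
\Delta=\B(N)+c+\frac{\sqrt6\,e(3/8)}{216\pi}\Big(\frac N{12}\Big)^{-3/4}+O(N^{-5/4}).
\]
\end{cor}

Sections \ref{sec:notation} and \ref{sec:ideas} contain the notation and the idea of the method. Section \ref{sec:results} states the theorems and deduces the first three corollaries. Section \ref{sec:lemmas} develops the tools, and the later sections prove the theorems and Corollary \ref{cor:example}.

\section{Notation}\label{sec:notation}

The symbols $O$, $\ll$ and $\asymp$ have their usual meanings. Implied constants may depend on indices such as $j$ and $k$ and on the constants in the hypotheses. The function $f$ is real, while $g$ may be complex. A point $x\in[a,b]$ is \emph{stationary} if $f'(x)\in\Z$. We put
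\[
\rho(x)=\big(\|f'(x)\|^2+|f''(x)|\big)^{1/2}.
\]

Let $x,y,\lambda$ be real, with $\|y\|+|\lambda|>0$. Set $\omega=e(1/8)$ if $\lambda\ge0$ and $\omega=e(3/8)$ if $\lambda<0$. For a polynomial $P$ and an integer $m$ with $m\le y\le m+1$, let
\begin{equation}\label{eq:Phi}
\Phi^m[P](x,y,\lambda)=\int_{\omega\R}P(t)\,\frac{e(yt+\frac12\lambda t^2-m(x+t))}{e(x+t)-1}\,dt .
\end{equation}
The line is oriented upwards, and we take the principal value at $t=0$ if $x\in\Z$. Let $\Phi=\Phi^{\lfloor y\rfloor}$ if $y\notin\Z$, and $\Phi=\frac12(\Phi^y+\Phi^{y-1})$ if $y\in\Z$. We write $\Phi_j=\Phi[t^j]$. When the arguments are omitted, they are $(x,f'(x),f''(x))$. For $\lambda\ne0$ let
\[
\langle P\rangle_\lambda=|\lambda|^{1/2}\int_\R P(\omega u)e^{-\pi|\lambda|u^2}du .
\]
Thus $\langle t^{2j}\rangle_\lambda=(2j-1)!!\,(i/2\pi\lambda)^j$, and odd powers have mean zero.

Define polynomials in $t$ by $p_0(x,t)=g(x)$ and
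\begin{equation}\label{eq:rec}
\partial_tp_{j+1}=\partial_xp_j+\pi if^{(3)}(x)t^2p_j,\qquad p_{j+1}(x,0)=0 .
\end{equation}
For example, $p_1=g't+\frac{\pi i}3gf^{(3)}t^3$ and
\begin{equation}\label{eq:p2}
p_2=\frac12g''t^2+\frac{\pi i}{12}\big(4g'f^{(3)}+gf^{(4)}\big)t^4-\frac{\pi^2}{18}g(f^{(3)})^2t^6 .
\end{equation}
By induction, $p_j$ is a linear combination, with absolute coefficients, of the monomials
\begin{equation}\label{eq:mono}
g^{(i_0)}f^{(i_1+2)}\cdots f^{(i_d+2)}\,t^{j+2d}\qquad(i_0\ge0,\ \ i_1,\dots,i_d\ge1,\ \ i_0+\dots+i_d=j).
\end{equation}
Let $P_k=p_0+\dots+p_{k-1}$ and $\B_k(x)=e(f(x))\Phi[P_k(x,\cdot)]$. The remainder $R_k$ is defined by
\begin{multline}\label{eq:Rk}
\sideset{}{^*}\sum_{a\le n\le b}g(n)e(f(n))=\sideset{}{^*}\sum_{\substack{a\le x\le b\\ f'(x)\in\Z}}\frac{\langle P_k\rangle_{f''}\,e(f-xf'+\frac18\sgn f'')}{\sqrt{|f''|}}\\
+\B_k(b)-\B_k(a)+R_k .
\end{multline}
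This makes sense for $f\in C^{k+1}$ and $g\in C^{k-1}$, provided $f''\ne0$ at the stationary points. Since $p_1$ is odd in $t$, we have $\langle P_1\rangle=\langle P_2\rangle=g$. So for $k\le2$ and $f''>0$ the sum on the right is the classical one in \eqref{eq:vdc}. Also $\B=\B_2$ and $R=R_2$.

\section{Heuristics and the main ideas}\label{sec:ideas}

The usual route to \eqref{eq:vdc} is Poisson summation followed by stationary phase. We use neither, and imitate the proof of the Euler--Maclaurin formula instead. That proof rests on the sawtooth function, which jumps at the integers and has a simple derivative elsewhere. We want a function that jumps by a term of the original sum at each integer, jumps by minus a term of the transformed sum at each stationary point, and is nearly constant in between.

For analytic $f$ and $g$, Riemann's method \cite{Sie} suggests the integral
\[
\int_{x+\omega\R}\frac{g(z)e(f(z)-\lfloor f'(x)\rfloor z)}{e(z)-1}\,dz .
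\]
Formally, it changes with $x$ only when the line crosses a pole or when $\lfloor f'(x)\rfloor$ changes. If we keep the quadratic part of $f$ at $x$ in the exponent and expand everything else, we are led to $\B_k(x)$.

The point is that $\B_k$ needs no analyticity, has exactly the required jumps, and has a derivative that telescopes to a single term. Stationary points close to an endpoint therefore need no separate treatment.

\section{Details of the theorems}\label{sec:results}

\subsection{The assumptions}

We call $f$ \emph{nondegenerate} if $f''(x)\ne0$ at every stationary point. Without this the transformed sum is undefined. With it there are finitely many stationary points, and $\rho>0$ on $[a,b]$.

To measure the derivatives, take a constant $K\ge1$ and positive continuous functions $U(x)$ and $M(x)$ such that, pointwise on $[a,b]$,
\begin{align}
|g^{(j)}|&\le UM^{-j}&&(0\le j\le k),\label{eq:g}\\
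|f^{(j+2)}|&\le K\rho^2M^{-j}&&(1\le j\le k).\label{eq:f}
\end{align}
Such functions always exist. For the lower bounds only, we put $\ell=1+1/\rho$ and ask that $U,M\in C^1$ and
\begin{equation}\label{eq:reg}
|M'|\le K,\qquad |U'|\le KU/M,\qquad \ell\le KM,\qquad \int_a^b\frac{dx}\ell\ge2 .
\end{equation}
Under \eqref{eq:std} with $b-a=M$, this holds once $M$ and $T$ are large.

Vandehey's condition $(M)$ includes the following requirements, which we call $(M_0)$. The functions $U,M\in C^1[a,b]$ and $f''$ are positive, $M(a)\le b-a$, and
\[
f''(z)\asymp f''(x),\qquad f^{(j+2)}(z)\ll\frac{f''(x)}{M(x)^j},\qquad g^{(j)}(z)\ll\frac{U(x)}{M(x)^j}\qquad(0\le j\le2)
\]
whenever $x,z\in[a,b]$ and $|z-x|\le M(x)$.

\subsection{The theorems, and proofs of three corollaries}

\begin{thm}\label{thm:main}
Let $k\ge1$, let $f\in C^{k+2}[a,b]$ be nondegenerate, and let $g\in C^k[a,b]$. Then
\begin{equation}\label{eq:exact}
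R_k=-\int_a^be(f(x))\,\Phi[\partial_tp_k(x,\cdot)]\,dx .
\end{equation}
If \eqref{eq:g} and \eqref{eq:f} hold, then
\[
R_k\ll E_k:=\int_a^b\frac U{(\rho M)^k}\cdot\frac{1+\rho}{(1+\rho\|x\|)^\nu}\,dx,
\]
where $\nu=2$ for even $k$ and $\nu=1$ for odd $k$. Also, with an absolute constant, $R_2\ll\int_a^b\Omega W\,dx$, where
\[
\Omega=|g''|+\frac{|g'f^{(3)}|+|gf^{(4)}|}{\rho^2}+\frac{|g|(f^{(3)})^2}{\rho^4},\qquad W=\frac{1+\rho}{\rho^2(1+\rho\|x\|)^2}.
\]
\end{thm}

The integrand in \eqref{eq:exact} does not depend on $a$ or $b$. So if $E_k$ converges as $b\to\infty$, then $R_k$ is a constant plus an error bounded by the tail of $E_k$.

The next result gives the direct comparison with \cite[Theorem 4.1]{Van}.

\begin{thm}\label{thm:M}
If $f\in C^4[a,b]$ and $g\in C^2[a,b]$ satisfy $(M_0)$, then
\[
\Delta=\B(b)-\B(a)+O\bigg(\int_a^b\frac U{\sqrt{f''}\,M^2}\Big(1+\frac{1+|M'|}{f''M}\Big)dx\bigg).
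\]
\end{thm}

This error is one part of the first integral in Vandehey's term $\Delta_4$. His terms $\Delta_1,\Delta_2,\Delta_3$, the rest of $\Delta_4$, the inexplicit cases of his endpoint term, and his hypotheses on the auxiliary functions $G$ and $H$ have all disappeared.

\begin{thm}\label{thm:optimal}
Let $f\in C^{k+2}[a,b]$ be nondegenerate, and assume \eqref{eq:f} and \eqref{eq:reg}. Suppose either that $k=2$, or that $|f''|\le c_0$ for a sufficiently small $c_0=c_0(K)>0$. Then
\[
\sup_g|R_k|\asymp E_k\asymp\sum_{a\le n\le b}\frac{U(n)}{(\rho(n)M(n))^k},
\]
where the supremum is over all $g\in C^k[a,b]$ satisfying \eqref{eq:g}. The lower bound is attained by a real smooth $g$ vanishing near $a$ and $b$. In the second case $g$ may also be taken to vanish near every stationary point.
\end{thm}

Hence different endpoint terms cannot improve the bound. When $f''$ is small, neither can different local coefficients in the transformed sum.

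Our last theorem concerns rougher phases, in the range $f''\ll1$ where the transform does not lengthen the sum by more than a constant factor.

\begin{thm}\label{thm:rough}
Let $g=1$, $k\ge1$, $h\ge1$ and $0<\eta\le1$. Suppose that $f\in C^{k+1}[a,b]$ satisfies
\begin{gather*}
K^{-1}\le h^2f''\le K,\qquad h^{j+2}|f^{(j+2)}|\le K\eta^{j/k}\quad(1\le j<k),\\
h^{k+1}|f^{(k+1)}(x)-f^{(k+1)}(z)|\le K\eta\qquad(|x-z|\le h).
\end{gather*}
Then
\[
R_k\ll\eta\Big(h+\frac{b-a}h\Big).
\]
Conversely, if $h$ is sufficiently large and $b-a\ge2h^2$, then for every $\eta$ this order is attained by some $f$ satisfying the hypotheses with $K=3$.
\end{thm}

The case $k=1$ needs only $f\in C^2$. It says that the error is the bound of the second derivative test, multiplied by the relative oscillation of $f''$ over distances $(f'')^{-1/2}$. For another instance, let $f(x)=TF(x/M)$ on $[M,2M]$ with $1\le M\le T\le M^2$, where $F''$ is positive and H\"older of order $s\in(k-1,k]$. Taking $h=M/\sqrt T$ and $\eta=T^{-s/2}$ gives $R_k\ll T^{(1-s)/2}$.

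\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Apply Lemma \ref{lem:mean} below to the three terms of \eqref{eq:R}. This gives
\[
|R|\le\frac{U\lceil f'(b)-f'(a)\rceil}{\sqrt2\,\pi\lambda_2^{3/2}M^2}\Big(1+\frac{5\pi}3\cdot\frac1{2\pi}+\frac{\pi^2}3\cdot\frac3{4\pi^2}\Big),
\]
and $25/(12\sqrt2\,\pi)<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:std}]
Put $\lambda_2=T/M^2$. By \eqref{eq:mono}, $\partial_tp_k$ is a sum of terms $O(UM^{-k}\lambda_2^d)\,t^{k-1+2d}$. Lemma \ref{lem:mean} therefore gives
\begin{equation}\label{eq:abs}
\int_a^b|\Phi[\partial_tp_k]|\,dx\ll\frac{U(1+T/M)}{M^k\lambda_2^{(k+1)/2}}=UT^{(1-k)/2}\Big(1+\frac MT\Big).
\end{equation}
For the second assertion we use Theorem \ref{thm:optimal}. If $T\ge M^2$, then $\rho M\asymp\sqrt T$ throughout, so $E_2\asymp UM/T$. If $T\le M^2$, the upper bound is \eqref{eq:abs}. Since $T/M$ is large, the set where $\|f'\|\le\sqrt{\lambda_2}$ has measure $\gg\sqrt T$. On it $\rho M\asymp\sqrt T$ and $\rho\ll1$, so $E_2\gg U/\sqrt T$.
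\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C3}]
Take $k=1$, so that $\partial_tp_1=\pi if^{(3)}t^2$. Lemmas \ref{lem:point} and \ref{lem:mean} give $\B_1\ll1+\lambda_2^{-1/2}$ and $R_1\ll\lambda_3\lambda_2^{-2}(1+(b-a)\lambda_2)$. This suffices if $\lambda_3\le\lambda_2^{3/2}$. Otherwise it is enough to note that both sums in \eqref{eq:vdc} are $O(1+\lambda_2^{-1/2}+(b-a)\lambda_2^{1/2})$. This is trivial for the sum on the right, and for the sum on the left it is the second derivative test \cite[Theorem 2.2]{GK}.
\end{proof}

\section{Lemmas on Mordell integrals and a summation formula}\label{sec:lemmas}

The integrand in \eqref{eq:Phi} is $e(-mx)P(t)e(\lambda t^2/2)\kappa(t)$, where
\[
\kappa(t)=\frac{e(\theta t)}{e(x+t)-1},\qquad\theta=y-m\in[0,1].
\]
If $v=\operatorname{Im}t>0$, then
\begin{equation}\label{eq:kappa}
|\kappa(t)|+|\kappa(-t)|\le\frac{e^{-2\pi\theta v}+e^{-2\pi(1-\theta)v}}{1-e^{-2\pi v}}.
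\end{equation}
Since $e(\lambda(\omega u)^2/2)=e^{-\pi|\lambda|u^2}$, the integral converges, and
\begin{equation}\label{eq:sym}
|\Phi^m[t^j]|\le\int_0^\infty u^j\,|\kappa(\omega u)+(-1)^j\kappa(-\omega u)|\,e^{-\pi|\lambda|u^2}du .
\end{equation}

\begin{lem}\label{lem:basic}
\textup{(i)} If $y\notin\Z$, the line in \eqref{eq:Phi} may be replaced by $i\R$.

\textup{(ii)} If $y=r\in\Z$ and $\sigma=\sgn\lambda\neq0$, then
\[
\sigma\big(\Phi^r[P]-\Phi^{r-1}[P]\big)=-|\lambda|^{-1/2}\langle P\rangle_\lambda\,e(-rx+\sigma/8).
\]

\textup{(iii)} We have $\partial_\lambda\Phi[P]=\pi i\,\Phi[t^2P]$.
\end{lem}

\begin{proof}
For (i), pair $t$ with $-t$. The resulting integrand is holomorphic on the closed sector between $\omega\R_+$ and $i\R_+$, including at $0$. There $|e(\lambda t^2/2)|\le1$, so it decays exponentially by \eqref{eq:kappa}, and Cauchy's theorem applies.

In (ii) the denominator cancels, leaving $-\sigma e(-rx)\int_{\omega\R}P(t)e(\lambda t^2/2)\,dt$, and $\sigma\omega=e(\sigma/8)$. For (iii), differentiate under the integral sign, using (i) near $\lambda=0$.
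\end{proof}

\begin{lem}\label{lem:point}
With $\rho=(\|y\|^2+|\lambda|)^{1/2}$, we have
\[
\Phi_j(x,y,\lambda)\ll\frac{1+\rho}{\rho^{j+1}}\times\begin{cases}(1+\rho\|x\|)^{-1}&j\text{ even},\\(1+\rho\|x\|)^{-2}&j\text{ odd}.\end{cases}
\]
\end{lem}

\begin{proof}
By periodicity we may suppose that $\xi=|x|\le1/2$. We claim that for $u>0$
\begin{align*}
\kappa(\omega u)+\kappa(-\omega u)&\ll\Big(1+\frac\xi{(\xi+u)^2}\Big)e^{-\|y\|u},\\
\kappa(\omega u)-\kappa(-\omega u)&\ll\frac{u(1+u)}{(\xi+u)^2}\,e^{-\|y\|u}.
\end{align*}
For $u\ge1/4$ this follows from \eqref{eq:kappa}. For $|t|\le1/4$ we have $|x+t|\le3/4$, so
\[
\kappa(t)=\frac{e(-\theta x)}{2\pi i(x+t)}+H(t),\qquad H,H'\ll1.
\]
The claim follows because $|x^2-\omega^2u^2|\asymp(\xi+u)^2$.

Insert these bounds in \eqref{eq:sym}, use $e^{-\|y\|u-\pi|\lambda|u^2}\ll e^{-\rho u}$, and put $u=v/\rho$ and $A=\rho\xi$. For even $j$ we get
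\[
\Phi_j\ll\rho^{-j-1}+\rho^{-j}\int_0^\infty\frac{Av^je^{-v}}{(A+v)^2}\,dv\ll\rho^{-j-1}+\frac{\rho^{-j}}{1+A},
\]
which suffices since $A\le\rho$. For odd $j$ we get
\[
\Phi_j\ll\rho^{-j}\int_0^\infty\Big(\frac v{A+v}\Big)^2\Big(1+\frac v\rho\Big)v^{j-1}e^{-v}dv,
\]
and we conclude by using $v/(A+v)\le(1+v)/(1+A)$.
\end{proof}

\begin{lem}\label{lem:mean}
Suppose that $f''$ and $\lambda$ are continuous and at least $\lambda_2>0$ on $[a,b]$. Then for $j\ge1$
\[
\int_a^b|\Phi_j(x,f'(x),\lambda(x))|\,dx\le\frac{\Gamma(j/2)\,\lceil f'(b)-f'(a)\rceil}{\sqrt2\,\pi\lambda_2\,(\pi\lambda_2)^{j/2}}.
\]
\end{lem}

\begin{proof}
Put $\alpha=\sqrt2\,\pi$. By \eqref{eq:kappa} and \eqref{eq:sym},
\[
|\Phi_j|\le\int_0^\infty u^j\,\frac{e^{-\alpha\theta u}+e^{-\alpha(1-\theta)u}}{1-e^{-\alpha u}}\,e^{-\pi\lambda_2u^2}du,
\]
where $\theta$ is the fractional part of $f'(x)$. The integral of the right side over $0\le\theta\le1$ is
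\[
\frac2\alpha\int_0^\infty u^{j-1}e^{-\pi\lambda_2u^2}du=\frac{\Gamma(j/2)}{\alpha(\pi\lambda_2)^{j/2}}.
\]
Now substitute $y=f'(x)$, so that $dx\le dy/\lambda_2$.
\end{proof}

The following summation formula is the heart of the paper. It allows $f''$ to be replaced by another function $\lambda$, a freedom we need for rough phases.

\begin{prop}\label{prop:sum}
Let $f\in C^2[a,b]$ be nondegenerate, and let $\lambda\in C^1[a,b]$ be real, with $\lambda f''>0$ at every stationary point. Let $P(x,t)$ be a polynomial in $t$ with coefficients in $C^1[a,b]$. Put
\begin{gather*}
F(x)=e(f(x))\,\Phi[P(x,\cdot)](x,f'(x),\lambda(x)),\\
Q=\partial_xP-\partial_tP+\big(\pi i\lambda't^2+2\pi i(f''-\lambda)t\big)P .
\end{gather*}
Then
\begin{multline*}
\sideset{}{^*}\sum_{a\le n\le b}P(n,0)e(f(n))=\sideset{}{^*}\sum_{\substack{a\le x\le b\\ f'(x)\in\Z}}\frac{\langle P\rangle_\lambda\,e(f-xf'+\frac18\sgn\lambda)}{\sqrt{|\lambda|}}\\
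+F(b)-F(a)-\int_a^be(f)\,\Phi[Q](x,f',\lambda)\,dx .
\end{multline*}
\end{prop}

\begin{proof}
Call a point \emph{exceptional} if it is an integer or is stationary. There are finitely many such points.

On an open interval free of them, $m=\lfloor f'(x)\rfloor$ is constant. By Lemma \ref{lem:basic}(i),
\[
F(x)=\int_{i\R}P(x,t)\,e(q(x,t))\,Z(x+t)\,dt,
\]
where $q=f+f't+\frac12\lambda t^2$ and $Z(z)=e(-mz)/(e(z)-1)$. The integrand and its first derivatives decay exponentially in $t$, locally uniformly in $x$. We differentiate under the integral sign, note that $\partial_xZ(x+t)=\partial_tZ(x+t)$, and integrate that term by parts. This gives
\[
F'(x)=\int_{i\R}(\partial_x-\partial_t)\big(Pe(q)\big)\,Z(x+t)\,dt .
\]
Since $(\partial_x-\partial_t)q=(f''-\lambda)t+\frac12\lambda't^2$, we obtain $F'=e(f)\Phi[Q](x,f',\lambda)$. This is bounded on $[a,b]$ by Lemma \ref{lem:point}, because $\|f'\|+|\lambda|$ is continuous and positive.

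Now let $x$ tend to an exceptional point $x_0$ from one side. Then $m$ is eventually constant. We integrate along a fixed line, namely $\omega\R$ if $x_0$ is stationary, when $\lambda(x_0)\ne0$, and $i\R$ otherwise. In either case the integrand of $\Phi^m[P]$ decays at least exponentially, uniformly in $x$. If $x_0\notin\Z$, dominated convergence shows that $\Phi^m[P]$ tends to its value at $x_0$.

If $x_0\in\Z$, subtract from the integrand, for $|t|\le1/4$, the function
\[
\frac{P(x,0)e(-mx)}{2\pi i(x-x_0+t)}.
\]
What remains is uniformly bounded, since $|x-x_0+t|\ge|t|/\sqrt2$, and dominated convergence applies to it. The integral of the subtracted function tends to $\pm\frac12P(x_0,0)$ as $x\to x_0\pm0$, while its principal value at $x=x_0$ is zero. So the limit of $\Phi^m[P]$ is its value at $x_0$ plus $\pm\frac12P(x_0,0)$.

If $f'(x_0)=r\in\Z$, put $\sigma=\sgn f''(x_0)=\sgn\lambda(x_0)$. When $\sigma=1$ we have $m=r$ to the right of $x_0$ and $m=r-1$ to the left. When $\sigma=-1$ these are interchanged. So for the limit $x\to x_0\pm0$, the value at $x_0$ just mentioned is $\Phi^m=\Phi\pm\frac\sigma2(\Phi^r-\Phi^{r-1})$. Lemma \ref{lem:basic}(ii) now shows that in all cases $F(x_0\pm0)=F(x_0)\pm\frac12\delta(x_0)$, where
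\[
\delta(x)=\mathbf 1_{x\in\Z}\,P(x,0)e(f)-\mathbf 1_{f'(x)\in\Z}\,\frac{\langle P\rangle_\lambda\,e(f-xf'+\frac18\sgn\lambda)}{\sqrt{|\lambda|}}.
\]
Integrating $F'$ between consecutive exceptional points gives
\[
F(b)-F(a)=\int_a^bF'(x)\,dx+\sideset{}{^*}\sum_{a\le x\le b}\delta(x),
\]
which is the assertion.
\end{proof}

\begin{rem}
Taking $f(x)=yx$, $\lambda=0$ and $P=1$ on an interval of length one evaluates $\Phi_0(x,y,0)$. Lemmas \ref{lem:basic}(iii) and \ref{lem:point} then give
\[
\Phi_0(x,y,\lambda)=\frac{e(y(\lceil x\rceil-x))}{e(y)-1}+O\Big(\frac{|\lambda|}{\|y\|^3}\Big)\qquad(x,y\notin\Z).
\]
So $\B$ has an elementary leading term away from stationary points. The error in this approximation corresponds to the term $UTM^{-2}\theta^{-3}$ in Theorem \ref{thm:van}.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:sum} with $\lambda=f''$ and $P=P_k$. Then $P(x,0)=g(x)$ and $F=\B_k$. By \eqref{eq:rec},
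\[
Q=\sum_{j=0}^{k-1}(\partial_tp_{j+1}-\partial_tp_j)=\partial_tp_k .
\]
This proves \eqref{eq:exact}, and with \eqref{eq:p2} it proves \eqref{eq:R}.

By \eqref{eq:mono}, \eqref{eq:g} and \eqref{eq:f}, the polynomial $\partial_tp_k$ is a sum of terms $O(UM^{-k}\rho^{2d})\,t^{k-1+2d}$ with $0\le d\le k$. Every exponent has the parity of $k-1$, so Lemma \ref{lem:point} gives $R_k\ll E_k$. The same lemma applied to \eqref{eq:R} gives $R_2\ll\int_a^b\Omega W\,dx$. \qed

\section{Proof of Theorem \ref{thm:M}}

Put $w=\min\{M,1/f''\}$ and $J_x=[x-w(x),x+w(x)]\cap[a,b]$. On $J_x$ we have $f''\asymp f''(x)$ and, since $\rho^2\ge f''$, also $\Omega\ll U(x)/M(x)^2$. Moreover
\[
\int_{J_x}W(z)\,dz\ll f''(x)^{-3/2}.
\]
Indeed, if $f''(x)\ge1$, then $W\ll f''(x)^{-1/2}$ on $J_x$ and $|J_x|\le2/f''(x)$. If $f''(x)\le1$, then $W(z)\ll(\|f'(z)\|^2+f''(x))^{-1}$, and we substitute $y=f'(z)$, which ranges over an interval of length $O(1)$.

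Let $d\mu=\big(f''+(1+|M'|)/M\big)dx$. By Fubini's theorem,
\[
\int_a^b\Omega(z)W(z)\,\mu\{x:z\in J_x\}\,dz\ll\int_a^b\frac U{(f'')^{3/2}M^2}\,d\mu .
\]
The right side is the error term claimed. By Theorem \ref{thm:main}, it remains to show that $\mu\{x:z\in J_x\}\gg1$ for each $z\in[a,b]$.

Let $0<c\le1$. Let $I$ be the largest interval containing $z$, and contained in $[a,b]\cap[z-cw(z),z+cw(z)]$, on which $M(z)/2\le M\le2M(z)$. On $I$ we have $w\asymp w(z)$, with constants independent of $c$. Fix $c$ so small that $z\in J_x$ for all $x\in I$.

If $M$ takes the value $M(z)/2$ or $2M(z)$ on $I$, then $\mu(I)\ge\int_I|M'|/M\ge\log2$. Otherwise, either $|I|\ge cw(z)$, or $I=[a,b]$ and $|I|\ge M(a)\ge M(z)/2$. In both of these cases $|I|\gg w(z)$, and so $\mu(I)\ge\int_Idx/w\gg1$. \qed

\section{Proof of Theorem \ref{thm:optimal}}

The upper bound is contained in Theorem \ref{thm:main}. For the lower bound we build $g$ from narrow bumps on which the two sums in \eqref{eq:Rk} cannot cancel.

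\subsection{A partition}
The function $\rho^2$ is positive and Lipschitz. Since $\|f'\|\ell\le3/2$ and $\ell\le KM$, we have almost everywhere
\[
|(\rho^2)'|\le2\|f'\|\,|f''|+|f^{(3)}|\ll\rho^2/\ell .
\]
Together with \eqref{eq:reg}, this shows that the logarithms of $\rho$, $\ell$, $U$ and $M$ have derivatives $O(1/\ell)$. Divide $[a,b]$ into intervals $J$ with $2\le\int_Jdx/\ell\le4$. On each $J$ these four functions vary by bounded factors. While $J$ is fixed, we use the same letters for their values at its midpoint. Then $|J|\asymp\ell$ and $|J|\ge2$.

The second factor in the integrand of $E_k$ has mean value $\asymp1$ on $J$, both when $\nu=2$ and when $\rho\ll1$. So the contributions of $J$ to $E_k$ and to the sum in the theorem both have order
\[
E_J=U\ell(\rho M)^{-k}.
\]

\subsection{One bump}
Fix $\phi\in C_c^\infty(-1,1)$ with $\phi\ge0$ and $\phi=1$ on $[-\frac12,\frac12]$. Choose an integer $n$ in the closed middle half of $J$, and put
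\[
g_J(x)=c_1U(\rho M)^{-k}\phi\big(\rho(x-n)/c\big).
\]
Here $c=c(K)$ is small, so that $I=[n-5c/\rho,n+5c/\rho]$ lies in the interior of $J$. Since $\rho M\gg1$, the function $g_J$ satisfies \eqref{eq:g} if $c_1=c_1(k,K)$ is small enough.

On $I$ we have $\|f'\|\ll\rho$, $f''\ll\rho^2$ and $f^{(3)}\ll\rho^3$. By Taylor's formula, modulo $1$,
\begin{align*}
f(n')&\equiv f(n)+O(c)&&\text{for integers }n'\in I,\\
f(x)-xf'(x)&\equiv f(n)+O(c^2)&&\text{for stationary }x\in I.
\end{align*}
At a stationary point of $I$ we have $|f''|\gg\rho^2$, while $f''$ varies by $O(c\rho^2)$ on $I$. So if there is such a point, $f''$ has a constant sign $\sigma$ on $I$. If there is none, put $\sigma=1$.

Suppose that $k=2$. Multiply \eqref{eq:Rk}, for the weight $g_J$, by $e(-f(n)+3\sigma/16)$. The endpoint terms vanish. The nonzero terms on the left have argument $3\pi\sigma/8+O(c)$. Those of the transformed sum have argument $5\pi\sigma/8+O(c)$, and hence negative real part. Since $\cos(3\pi/8)>1/3$, taking real parts gives
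\begin{equation}\label{eq:bump}
|R_k(g_J)|\ge\frac13\sum_{n'\in\Z}g_J(n')\gg E_J .
\end{equation}

Suppose instead that $|f''|\le c_0$. If the support of $g_J$ contains a stationary point, then $\rho\ll\sqrt{c_0}$, so $\rho\le c$ when $c_0$ is small. That point is the only stationary point in $I$, because $f'$ is strictly monotonic on $I$ and varies by $O(c\rho)<1$. In this case translate $g_J$ by $\lceil3c/\rho\rceil$. Its support stays in $I$ and now contains no stationary point. So we may assume that the transformed sum vanishes, and \eqref{eq:bump} follows for every $k$.

\subsection{Adding the bumps}
The $g_J$ have disjoint supports, so $g=\sum_J\pm g_J$ satisfies \eqref{eq:g}. The remainder $R_k$ is linear in $g$. Choosing the signs to align either the real parts or the imaginary parts, we get
\[
|R_k(g)|\ge\frac12\sum_J|R_k(g_J)|\gg E_k .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:rough}}\label{sec:rough}

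\subsection{The upper bound}
We first smooth $f''$ at scale $h$. Let $c=c(K)$ be small, and let $z_i$ run over the points of $[a,b]\cap(a+ch\Z)$. Take a smooth partition of unity $\chi_i\ge0$ on $[a,b]$, with $\chi_i$ supported in $|x-z_i|\le2ch$ and $\chi_i^{(j)}\ll h^{-j}$. Let $q_i$ be the Taylor polynomial of $f''$ at $z_i$ of degree $k-1$, and put $\lambda=\sum_i\chi_iq_i$.

On the support of $\chi_i$ we have $|q_i-f''(z_i)|\le1/(2Kh^2)$, so $\lambda\asymp h^{-2}$. By Taylor's formula we also have $h^{j+2}(q_i^{(j)}-f^{(j+2)})\ll\eta$ there, for $0\le j<k$. Now use Leibniz's rule, together with $q_i^{(k)}=0$ and $\sum_i\chi_i^{(j)}=0$ for $j\ge1$. This gives
\begin{equation}\label{eq:smooth}
h^{j+2}(\lambda^{(j)}-f^{(j+2)})\ll\eta\quad(0\le j<k),\qquad h^{k+2}\lambda^{(k)}\ll\eta .
\end{equation}
In particular $h^{j+2}\lambda^{(j)}\ll\eta^{j/k}$ for $1\le j\le k$.

Define $\tilde p_j$ by \eqref{eq:rec} with $\lambda'$ in place of $f^{(3)}$. Apply Proposition \ref{prop:sum} with $P=\tilde p_0+\dots+\tilde p_{k-1}$. Then $P(x,0)=1$ and
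\[
Q=\partial_t\tilde p_k+2\pi i(f''-\lambda)tP .
\]
Regard all polynomials as polynomials in $t/h$. By \eqref{eq:mono} and \eqref{eq:smooth}, the coefficients of $\tilde p_j$ are $O(\eta^{j/k})$, and those of $P-P_k$ and of $hQ$ are $O(\eta)$. Since $g=1$, only monomials with $d\ge1$ occur in $\tilde p_k$, so $Q$ has no constant term. Lemma \ref{lem:mean}, with $\lambda_2\asymp h^{-2}$, gives
\[
\int_a^b|\Phi[Q](x,f',\lambda)|\,dx\ll\eta h\Big(1+\frac{b-a}{h^2}\Big).
\]

It remains to replace $(P,\lambda)$ by $(P_k,f'')$ in the other terms. Since $\lambda/f''=1+O(\eta)$, each of the $O(1+(b-a)/h^2)$ terms of the transformed sum changes by $O(\eta h)$. For any $\lambda\asymp h^{-2}$, Lemmas \ref{lem:point} and \ref{lem:basic}(iii) give $\Phi[(t/h)^j]\ll h$ and $\partial_\lambda\Phi[(t/h)^j]\ll h^3$. So the endpoint terms also change by $O(\eta h)$. This proves the upper bound.

\subsection{The lower bound}
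Let $f_0(x)=x^2/h^2$, whose stationary points are $x_r=rh^2/2$. By \eqref{eq:exact}, its remainder $R_k$ is zero. Fix a nonzero $\phi\in C_c^\infty(0,\frac14)$ with $\phi\ge0$, and put
\[
f(x)=f_0(x)+c\eta\sum_{a\le x_r\le b-h}\epsilon_r\,\phi\Big(\frac{x-x_r}h\Big),\qquad\epsilon_r=\pm1 .
\]
The bumps have disjoint supports. For small $c=c(k)$ we have $h^{j+2}|(f-f_0)^{(j+2)}|\le\eta$ for $0\le j\le k$, so the hypotheses hold with $K=3$.

The functions $f$ and $f_0$ agree near $a$, near $b$ and near every $x_r$, and $f'$ is increasing. So they have the same transformed sum and the same endpoint terms. Writing $u=(n-x_r)/h$, we obtain
\begin{align*}
R_k&=\sum_n\big(e(f(n))-e(f_0(n))\big)\\
&=\sum_r\Big(2\pi ic\eta\,\epsilon_r\,e(f_0(x_r)-rx_r)\sum_n\phi(u)e(u^2)+O(c^2\eta^2h)\Big).
\end{align*}
For large $h$ the inner sum has real part $\gg h$. There are $\asymp(b-a)/h^2$ values of $r$. Choose the signs as in the previous section, and take $c$ small. Then $|R_k|\gg\eta(b-a)/h$, which is the required order because $b-a\ge2h^2$. \qed

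\medskip
For $k=1$ this example satisfies the hypotheses of Corollary \ref{cor:C3} with $\lambda_2=h^{-2}$ and $\lambda_3=\eta h^{-3}$, and $\Delta=R_1+O(h)$. Hence $|\Delta|\gg(b-a)\lambda_3/\lambda_2$ can occur whenever $\lambda_2$ is small, $\lambda_3\le\lambda_2^{3/2}$, and this term exceeds a large multiple of $\lambda_2^{-1/2}$.

\section{Proof of Corollary \ref{cor:example}}

Here $f''(x)=(48x)^{-1/2}$, $x_r=12r^2$, and $f(x_r)-rx_r=-4r^3$ is an integer. We use \eqref{eq:Rk} with $k=3$.

On $[X,2X]$, the conditions \eqref{eq:std} hold with $M=X$, $T=X^{3/2}$ and $U=1$. So \eqref{eq:exact} and \eqref{eq:abs} show that $R_3$ is a constant plus $O(N^{-3/2})$. By \eqref{eq:p2} and Lemma \ref{lem:point},
\[
\B_3(N)-\B(N)\ll N^{-2}f''(N)^{-3/2}\ll N^{-5/4}.
\]
Finally, $f^{(3)}=-f''/(2x)$ and $f^{(4)}=3f''/(4x^2)$. So at $x=x_r$, where $f''=1/(24r)$,
\[
\langle p_2\rangle_{f''}=\frac i{48\pi}\Big(\frac{5(f^{(3)})^2}{(f'')^3}-\frac{3f^{(4)}}{(f'')^2}\Big)=-\frac i{288\pi r^3}.
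\]
With $Y=(N/12)^{1/2}$, the transformed sum in \eqref{eq:Rk} therefore exceeds the one in \eqref{eq:vdc} by
\[
-\frac{\sqrt6\,e(3/8)}{144\pi}\sideset{}{^*}\sum_{1/2\le r\le Y}r^{-5/2}=-\frac{\sqrt6\,e(3/8)}{144\pi}\Big(\zeta(5/2)-\frac23Y^{-3/2}+O(Y^{-5/2})\Big).
\]
Collecting the constants, including $-\B_3(1)$, gives the corollary. \qed

\section{Further questions}

Theorem \ref{thm:optimal} assumes $\rho M\gg1$. This fails when two stationary points are about to merge at an inflection point. The identity \eqref{eq:exact} still holds there, but we do not claim that the bound $E_k$ is sharp. Does a cubic phase in \eqref{eq:Phi} lead to a sharp transform, with Airy functions as coefficients, in that range?

Our lower bounds concern the worst weight for a given phase, or the worst phase in a class. For a single smooth pair $f,g$ the integral \eqref{eq:R} may cancel further, although it does not in Corollary \ref{cor:example}. For which monomial phases does it do so?

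\end{document}
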